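# Flavor SU(3) determination of the unitarity triangle from charmless $B\to PP$ decays without first-order symmetry breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vertex $(\bar\rho,\bar\eta)$ of the unitarity triangle can be extracted from charmless $B\to PP$ decays with an error of second order in the SU(3) breaking parameter $\epsilon$. All decay topologies are kept, and the first-order breaking is arbitrary in both sizes and strong phases. Neither $|V_{ub}|$ nor a charmonium mode is needed. One method uses only pions and kaons and has an error $O(\epsilon^2)$. A second uses $\eta'$ modes and has an error $O(\lambda^2\epsilon^2)$. Flavor symmetry alone cannot give a higher power of $\epsilon$ from these modes. Some of the required CP asymmetries have not been measured, so no numerical vertex is quoted.

## 1 Introduction

The standard model (SM) attributes CP violation in quark transitions to a single phase of the CKM matrix. This is tested by locating the vertex of the unitarity triangle in unrelated processes. Charmless $B$ decays to two pseudoscalars are a useful class because their penguin amplitudes may feel new physics.

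Chiang and Zhou [1] obtained the vertex from an SU(3) fit to these decays without using the charmonium value of $\sin2\beta$. They took $|V_{ub}|$ and $|V_{cb}|$ as inputs, dropped the exchange and annihilation amplitudes, and assumed top-quark dominance of the penguins. SU(3) breaking was described by a few real factors.

SU(3) breaking has since become the central issue. Fits in the symmetry limit disagree with the data by up to about $4\sigma$ [2], while fits with factorizable breaking describe them well [3]. Existing extractions of weak phases treat the breaking as follows.

- The isospin analysis of $B\to\pi\pi$ [4] is free of it, but fixes only one coordinate of the vertex.
- U-spin determinations of $\gamma$ [5,6] have an error $O(\epsilon)$. In Ref. [6], a 20% breaking widens $(65^{+7}_{-5})^\circ$ to $(65^{+11}_{-7})^\circ$. Fits with smaller quoted errors model the breaking by factorization [7].
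- The $O(\lambda^2)$ pollution of $\beta$ in $B^0\to\eta'K_S$ is constrained with leading-order SU(3) relations [8]. A subtraction at that order leaves $O(\lambda^2\epsilon)$, as it does for $J/\psi K_S$ [9].

Gronau [10] and Grossman, Ligeti and Robinson [11] looked for linear relations among CP rate differences that survive first-order breaking. For the physical mesons they found none beyond isospin.

In this paper we show that *nonlinear* relations, which include the mixing-induced asymmetries, do survive, and that they fix the second coordinate of the vertex. We know of no earlier determination of the vertex from two-body charmless decays in which general first-order breaking cancels.

Several ingredients are known. The amplitude triangles of Section 3.1 and their opposite first-order defects appear in Ref. [10]. Cancellation between U-spin mirror modes also underlies the second-order rate sum rules in charm decays [12]. The $I=3/2$ amplitude of $B_s$ decays was used for three-body final states in Ref. [13], where Dalitz-plot interference supplies phases that two-body decays do not.

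Section 2 sets up the notation and introduces a two-mode observable. Section 3 derives the two determinations and proves that their order in $\epsilon$ is optimal. Section 4 gives a summary.

## 2 Formalism and Notation

We make three assumptions.

1. The decays are governed by the SM effective Hamiltonian. CP violation in $B$ and $K$ mixing is neglected.
2. Isospin is exact, and the small Wilson coefficients $C_7$ and $C_8$ are set to zero.
3. Hadronic amplitudes can be expanded in the spurion $M=\epsilon\,{\rm diag}(0,0,1)$. Every allowed invariant has its own complex coefficient. Octet–singlet mixing vanishes in the symmetry limit and is counted as $O(\epsilon)$.

Let $Y_p^q=V_{pb}^*V_{pq}$. A $\bar b\to\bar q$ amplitude ($q=d,s$) and its CP conjugate are

$$A=Y_u^q\,U+Y_t^q\,V,\qquad \bar A=Y_u^{q*}\,U+Y_t^{q*}\,V, \tag{1}$$

with the CP parity of the final state factored out. We label each mode by its hadronic vector $(U,V)\in\mathbb C^2$, which contains all topologies. Unitarity gives ${\rm Im}(Y_u^qY_t^{q*})=\sigma_qJ$, where $J>0$ is the Jarlskog invariant and $\sigma_d=-\sigma_s=1$.

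The $\Delta I=3/2$ parts of the tree and electroweak penguin operators are proportional [14]. Every $\Delta I=3/2$ amplitude therefore has

$$(U,V)\propto(1,\kappa),\qquad \kappa=-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}\simeq0.0135 . \tag{2}$$

With $r=Y_u^d/Y_t^d$, we define two angles,

$$\psi=\arg(r+\kappa)\simeq\pi-\alpha,\qquad \chi=\arg\left(-\frac{V_{ts}V_{us}^*}{V_{td}V_{ud}^*}\right)\simeq\beta+\beta_s . \tag{3}$$

Orthogonality of the $u$ and $t$ rows gives $\chi=\arg(1+gr)$, where $g=|V_{tb}/V_{ud}|^2=1+\lambda^2+O(\lambda^4)$. Thus $r$ lies on the line through $-\kappa$ with direction $\psi$, and on the line through $-1/g$ with direction $\chi$. Their intersection is

$$r=-\kappa+\left(\frac1g-\kappa\right)\frac{e^{i\psi}\sin\chi}{\sin(\psi-\chi)},\qquad \bar\rho+i\bar\eta=\frac{r}{1+r}. \tag{4}$$

The $\pi\pi$ isospin analysis [4] gives $\psi$ to all orders in $\epsilon$. It remains to find $\chi$.

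We choose quark phases so that $Y_t^d$ and $V_{ud}V_{us}^*$ are positive. For each mode we define $\Gamma$, ${\cal A}$ and $\phi$ by

$$|A|^2=\Gamma(1-{\cal A}),\qquad |\bar A|^2=\Gamma(1+{\cal A}),\qquad 2\phi=\arg(A/\bar A). \tag{5}$$

Here $\Gamma$ is the CP-averaged rate at $t=0$ with phase space divided out, and ${\cal A}$ is the direct asymmetry. For a CP eigenstate of parity $\eta_f$, the mixing-induced asymmetry is ${\cal S}=-\eta_f\sqrt{1-{\cal A}^2}\,\sin2\omega$, where

$$\phi=\omega\quad(B^0\ \text{decays}),\qquad \phi=\omega+\chi\quad(B_s\ \text{decays}). \tag{6}$$

For flavor-specific modes $\phi$ is not observable. All determinations below are understood up to discrete ambiguities.

For two modes $f,f'$ with the same $q$, define $W(f,f')\ge0$ by

$$W^2=2\Gamma_f\Gamma_{f'}\left[1-{\cal A}_f{\cal A}_{f'}-\sqrt{(1-{\cal A}_f^2)(1-{\cal A}_{f'}^2)}\,\cos2(\phi_f-\phi_{f'})\right]. \tag{7}$$

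We also need two bilinear forms on hadronic vectors,

$$[f,f']=U_fV_{f'}-V_fU_{f'},\qquad \langle f,f'\rangle_q=A_f\bar A_{f'}+\bar A_fA_{f'}, \tag{8}$$

where the second is evaluated with the CKM factors of sector $q$.

**Lemma.** *In both sectors, $W(f,f')=2J\,\big|[f,f']\big|$. If this is nonzero, then at fixed rates and direct asymmetries*

$$\frac{\partial\ln W(f,f')}{\partial\phi_f}=\frac{\sigma_q}{2J}\,{\rm Re}\,\frac{\langle f,f'\rangle_q}{[f,f']} . \tag{9}$$

*Proof.* Put $N=A_f\bar A_{f'}-\bar A_fA_{f'}$. Equation (5) gives $|N|=W$, and Eq. (1) gives $N=2i\sigma_qJ[f,f']$. A shift $\delta$ of $\phi_f$ sends $(A_f,\bar A_f)$ to $(e^{i\delta}A_f,e^{-i\delta}\bar A_f)$. Hence $\partial N/\partial\phi_f=i\langle f,f'\rangle_q$, and Eq. (9) is the real part of $\partial\ln N/\partial\phi_f$. ∎

The Lemma is a two-mode analog of the proportionality of CP rate differences to $J$ [15]. We shall use it as follows. If $[f_2,f_3]\ne0$, any third vector can be written as $f_1=xf_2+yf_3$, and

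$$|x|=\frac{W(f_1,f_3)}{W(f_2,f_3)},\qquad |y|=\frac{W(f_1,f_2)}{W(f_2,f_3)}. \tag{10}$$

These ratios do not involve the unobservable strong phases between different final states.

## 3 Second-Order Analysis

The spurion is the sum of a U-spin singlet and a term proportional to $\epsilon\tau_3$ acting on $(d,s)$. We absorb the singlet into the U-spin symmetric amplitudes. The modes to be used are listed in Table 1, where primes denote $\bar b\to\bar s$ transitions.

**Table 1.** The two sets of six modes. Neutral kaons are detected as $K_S$.

| Vector | $\bar b\to\bar d$ | Vector | $\bar b\to\bar s$ |
|---|---|---|---|
| $h_1$ | $B^0\to\pi^+\pi^-$ | $h_1'$ | $B_s\to K^+K^-$ |
| $h_2$ | $B_s\to K^-\pi^+$ | $h_2'$ | $B^0\to K^+\pi^-$ |
| $h_3$ | $B^0\to K^+K^-$ | $h_3'$ | $B_s\to\pi^+\pi^-$ |
| $k$ | $B_s\to\bar K^0\eta'$ | $k'$ | $B^0\to K^0\eta'$ |
| $m$ | $B^0\to\pi^0\eta'$ | $m'$ | $B_s\to\pi^0\eta'$ |
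| $n$ | $B^0\to\eta\eta'$ | $n'$ | $B_s\to\eta\eta'$ |

### 3.1 Determination from modes with only $\pi$ and $K$ mesons

Write $W_{ij}=W(h_i,h_j)$ and $W'_{ij}=W(h_i',h_j')$.

**Theorem 1.** *If $w=[h_2,h_3]$ is nonzero in the symmetry limit, then*

$$\frac{W_{12}W'_{12}}{W_{23}W'_{23}}=1+O(\epsilon^2),\qquad \frac{W_{23}W'_{23}}{W_{13}W'_{13}}=1+O(\epsilon^2). \tag{11}$$

*Proof.* The initial states and the Hamiltonian are U-spin doublets. In the symmetry limit there are two reduced vectors $a_0$ and $a_1$, for final U-spin 0 and 1. The decomposition is [10]

$$h_1=\tfrac12(a_0+a_1),\qquad h_2=a_1,\qquad h_3=\tfrac12(a_0-a_1),$$

so that $h_1=h_2+h_3$. For small $\epsilon$ we can therefore write $h_1=xh_2+yh_3$, with $x(\epsilon)$ and $y(\epsilon)$ smooth and equal to 1 at $\epsilon=0$.

The reflection $d\leftrightarrow s$ exchanges $h_j$ with $h_j'$ and reverses $\tau_3$. The primed coefficients are thus $x'=x(-\epsilon)$ and $y'=y(-\epsilon)$, and the products $xx'$ and $yy'$ are even in $\epsilon$. By Eq. (10), the two ratios in Eq. (11) are $|yy'|$ and $1/|xx'|$. ∎

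**Recovering the unobservable phases.** The modes $h_1,h_3$ are both $B^0$ decays to CP eigenstates, and $h_1',h_3'$ are both $B_s$ decays to CP eigenstates. The only unknowns in Eq. (11) are therefore $\phi_2$ and $\phi_2'-\chi$.

In the symmetry limit, $[h_2,h_1]=w$ and $\langle h_2,h_1\rangle=\langle h_2,h_2\rangle+\langle h_2,h_3\rangle$. By Eq. (9), the Jacobian of the logarithms of the two ratios is $-{\cal D}/4J^2$, with

$${\cal D}={\rm Re}\frac{\langle h_2,h_2\rangle_d}{w}\;{\rm Re}\frac{\langle h_2,h_3\rangle_s}{w}-(d\leftrightarrow s). \tag{12}$$

If ${\cal D}$ vanished for all real $h_2,h_3$, the forms $\langle\,,\rangle_d$ and $\langle\,,\rangle_s$ would be proportional. They are not, because the ratio of their $UU$ and $VV$ coefficients is $|Y_u^q/Y_t^q|^2$, which differs between the sectors. Being real analytic, ${\cal D}$ vanishes only on a set of measure zero.

For ${\cal D}\ne0$, set both ratios equal to 1. The implicit function theorem gives a locally unique solution, which differs from the true phases by $O(\epsilon^2)$.

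**Extracting $\chi$.** Let the index 0 denote $B_s\to\bar K^0\pi^0$. The combination $A_2+\sqrt2A_0$ has $I=3/2$, so Eq. (2) implies

$$e^{-i\psi}A_2-e^{i\psi}\bar A_2=-\sqrt2\left(e^{-i\psi}A_0-e^{i\psi}\bar A_0\right). \tag{13}$$

Taking the squared modulus and using Eq. (6), we find

$$\sqrt{1-{\cal A}_0^2}\,\cos2(\omega_0+\chi-\psi)=1-\frac{\Gamma_2}{2\Gamma_0}\left[1-\sqrt{1-{\cal A}_2^2}\,\cos2(\phi_2-\psi)\right]. \tag{14}$$

This equation is exact in $\epsilon$, and $\phi_2$ is now known. Provided $|A_0\bar A_0|\sin2(\phi_0-\psi)\neq0$, it gives $\chi$ with an error $O(\epsilon^2)$. Equation (4) then gives the vertex to the same order.

**Size of the remainder.** The usual factorizable breaking cancels in Eq. (11) exactly. Suppose that the $h_2$-type amplitude scales as a form factor times a decay constant, and the $h_3$-type amplitude as $f_Bf_{M_1}f_{M_2}$. Then

$$x=\frac1{x'}=\frac{F^{B\pi}}{F^{B_sK}},\qquad y=\frac1{y'}=\frac{f_\pi^2}{f_K^2}.$$

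Separate rescalings of $U$ and $V$ throughout the $\bar b\to\bar s$ sector also drop out. The remaining second-order terms contain inverse powers of $w$, however, and can be enhanced if annihilation is small. The next method does not rely on annihilation amplitudes.

### 3.2 Determination from modes with an $\eta'$ meson

We write $\eta=\eta_q\cos\theta-\eta_s\sin\theta$ and $\eta'=\eta_q\sin\theta+\eta_s\cos\theta$, with $\eta_q=(u\bar u+d\bar d)/\sqrt2$ and $\eta_s=s\bar s$. The SU(3) limit corresponds to $\cos\theta_0=1/\sqrt3$. Define

$$\Phi=\sqrt2\cot\theta\;\frac{W(k,m)}{W(m,n)}\;\frac{\cos\theta\;W(k',n')-\cos2\theta\;W(k',m')}{W(m',n')} . \tag{15}$$

All six final states are CP eigenstates. By Eqs. (6) and (7), $\Phi$ is an explicit function of observables, $\theta$ and the single unknown $\chi$.

**Theorem 2.** *If $[k,m]$ is nonzero in the symmetry limit, then $\Phi=1+O(\epsilon^2)$ for any choice $\theta=\theta_0+O(\epsilon)$ in Eq. (15).*

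*Proof.* The neutral octet mesons form a U-spin triplet $\Pi$ and a singlet $\eta_U$:

$$\Pi=\begin{pmatrix}\pi_U/\sqrt2&K^0\\ \bar K^0&-\pi_U/\sqrt2\end{pmatrix},\qquad \pi^0=\frac{\pi_U+\sqrt3\,\eta_U}{2},\qquad \eta_8=\frac{\sqrt3\,\pi_U-\eta_U}{2}.$$

The amplitude for one of these mesons together with an $\eta'$ is a $2\times2$ matrix in the spectator flavor and $q$. Its most general form through first order is

$$v\,\Pi+\frac\epsilon2v_1(\tau_3\Pi-\Pi\tau_3)+\frac\epsilon2v_2(\tau_3\Pi+\Pi\tau_3)+(v_3+\epsilon v_4\tau_3)\,\eta_U , \tag{16}$$

where $v$ and the $v_i$ are arbitrary hadronic vectors. First-order $\eta$–$\eta'$ mixing is one insertion of $M$, so it is included. We read off

$$k=v-\epsilon v_1,\quad k'=v+\epsilon v_1,\quad \frac{m+\sqrt3n}{\sqrt2}=v+\epsilon v_2,\quad \frac{m'+\sqrt3n'}{\sqrt2}=-v+\epsilon v_2 .$$

It follows that

$$\sqrt2\,(k+k')=m+\sqrt3\,n-m'-\sqrt3\,n'+O(\epsilon^2). \tag{17}$$

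At zeroth order, with $u=v/2-\sqrt{3/2}\,v_3$,

$$\sqrt2\,m=v-u,\quad \sqrt6\,n=v+u,\quad \sqrt2\,m'=-u,\quad \sqrt6\,n'=u-2v . \tag{18}$$

The hypothesis says that $[v,u]\ne0$, so both $(m,n)$ and $(m',n')$ are bases. We can therefore define complex numbers $a,b,a',b'=O(\epsilon)$ by

$$\sqrt2\,k=(1+a)\,m+\sqrt3\,(1+b)\,n,\qquad -\sqrt2\,k'=(1+a')\,m'+\sqrt3\,(1+b')\,n' .$$

Equation (17) becomes $am+\sqrt3\,bn-a'm'-\sqrt3\,b'n'=O(\epsilon^2)$. Take its bracket with $m$. At zeroth order Eq. (18) gives $[m,\sqrt3n]=[v,u]$ and $[m,m']=[m,\sqrt3n']=-[v,u]/2$, so

$$b+\tfrac12(a'+b')=O(\epsilon^2). \tag{19}$$

On the other hand, Eq. (10) gives the exact expression

$$\Phi=\sqrt{\tfrac32}\,\cot\theta\;|1+b|\left(\cos\theta\,|1+a'|-\sqrt3\cos2\theta\,|1+b'|\right). \tag{20}$$

At $\theta=\theta_0$ this equals $1+{\rm Re}\,[\,b+(a'+b')/2\,]+O(\epsilon^2)$, and the linear term vanishes by Eq. (19). At $\theta=\theta_0$ and $a'=b'=b=0$, we also have

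$$\frac{\partial\ln\Phi}{\partial\theta}=-\frac1{\sin\theta_0\cos\theta_0}+\frac{2\sqrt3\sin2\theta_0-\sin\theta_0}{\cos\theta_0-\sqrt3\cos2\theta_0}=-\frac3{\sqrt2}+\frac3{\sqrt2}=0 .$$

A shift of $\theta$ by $O(\epsilon)$ therefore changes $\Phi$ only at second order. ∎

**Extracting $\chi$.** Increasing the trial value of $\chi$ raises $\phi_k$ relative to $\phi_m$ and $\phi_n$. It lowers $\phi_{k'}$ relative to $\phi_{m'}$ and $\phi_{n'}$. In the symmetry limit, Eqs. (9) and (18) give

$$\begin{aligned}\frac{\partial\ln\Phi}{\partial\chi}&=\frac{\partial\ln W(k,m)}{\partial\phi_k}-\frac12\,\frac{\partial\ln\left[W(k',n')\,W(k',m')\right]}{\partial\phi_{k'}}\\ &=\frac1{2J}\,{\rm Re}\,\frac{\langle k,m\rangle_d+\langle k,m\rangle_s}{[k,m]} .\end{aligned} \tag{21}$$

Whenever this is nonzero, the equation $\Phi=1$ has a locally unique solution $\hat\chi=\chi+O(\epsilon^2)$.

The coefficient of this error is Cabibbo suppressed. The numerator in Eq. (21) is $2|Y_t^s|^2V_kV_m$ up to relative $O(\lambda^2)$, and $J/|Y_t^s|^2\simeq\lambda^2\bar\eta$. To leading order in $\lambda^2$ and $\epsilon$,

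$$\hat\chi-\chi=-\lambda^2\bar\eta\;\frac{\Phi-1}{{\rm Re}(1/z)}=O(\lambda^2\epsilon^2),\qquad z=\frac{U_k}{V_k}-\frac{U_m}{V_m}, \tag{22}$$

where $\Phi$ is evaluated at the true $\chi$. This requires ${\rm Re}(1/z)\neq0$. Together with Eq. (4), Eqs. (15) and (22) are our main result.

**An example.** The $\theta$ dependence of Eq. (15) is not needed for Theorem 2. We chose it to remove the higher-order mixing effects in the color-suppressed amplitude as well.

To see this, take the flavor amplitudes $C$, $P$, $S$ and the mixing angle $\sin\theta=1/\sqrt3$ of Ref. [1], omitting $P_{EW}$. Multiply $C$ by a factor $\xi>0$ in $\bar b\to\bar s$ transitions and by $F>0$ in $B_s$ decays. With $X=4P+2S$ and $Z=3P+4S$, the vectors are, up to overall signs,

$$k=\frac{(FC,\,Z)}{\sqrt6},\qquad m=\frac{(0,\,P+2S)}{\sqrt3},\qquad n=\frac{(2C,\,2P+5S)}{3\sqrt2},$$

$$k'=\frac{(\xi C,\,Z)}{\sqrt6},\qquad m'=\frac{(\xi FC,\,0)}{\sqrt3},\qquad n'=\frac{(-\xi FC,\,X)}{3\sqrt2}.$$

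Substitution in Eq. (15) gives

$$\Phi=\frac{|X+FZ|-F|Z|}{|X|}. \tag{23}$$

This is independent of $\xi$, and it equals 1 for every $F$ when $X$ and $Z$ have the same phase.

The Scheme 3 fit of Ref. [1] to all modes has $S/P=0.388\,e^{-27.8^\circ i}$, $C/P=3.43\,e^{-53.6^\circ i}$, $\xi=1.223$, $F=1$ and $\lambda^2\bar\eta=0.0196$. These values give

$$\Phi=\frac{9.127-4.434}{4.701}=0.998 .$$

With $z\simeq\xi C/Z=0.95\,e^{-44^\circ i}$, Eq. (22) becomes $|\hat\chi-\chi|\simeq1.5^\circ\times|\Phi-1|$. Table 2 compares the result with lower-order treatments.

**Table 2.** Error on $\chi$ in the example, to leading order in $\lambda^2$.

| Method | Error | Size |
|---|---|---|
| $B^0\to\eta'K_S$ alone | $\lambda^2\bar\eta\;\xi\,{\rm Re}(C/Z)$ | $0.76^\circ$ |
| Corrected with $B_s\to\eta'K_S$ and exact U-spin | $\lambda^2\bar\eta\,(\xi-1)\,{\rm Re}(C/Z)$ | $0.14^\circ$ |
| Eq. (15) | Eq. (22) | $0.003^\circ$ |

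The last entry reflects the simple form of the breaking in this example and is not an estimate of the true error. An unmodeled second-order violation of 5% in $\Phi$ would give about $0.08^\circ$.

### 3.3 Optimality of the second order

Consider all sixteen $B\to PP$ modes with only $\pi$ and $K$ mesons, together with the six $\eta'$ modes of Table 1.

**Theorem 3.** *Suppose $|A_2\bar A_2|\sin2(\phi_2-\psi)\ne0$. A small shift $\chi\to\chi+\delta$ at fixed $\psi$ can be compensated exactly, in all observables of these 22 modes, by $O(\delta)$ hadronic terms with the flavor structure of at most two insertions of $M$.*

Taking $\delta\propto\epsilon^2$ gives two admissible sets of amplitudes with identical data and different $\chi$. No analysis of these modes based only on our assumptions can therefore guarantee an error $o(\epsilon^2)$.

*Proof.* We first construct the new amplitudes. Keep $(A,\bar A)$ fixed for $B^+$ and $B^0$ decays, and replace them by $(e^{i\delta}A,e^{-i\delta}\bar A)$ for $B_s$ decays. By Eq. (6), no observable changes.

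The linear isospin relations still hold, since none connects $B_s$ decays with $B^{+,0}$ decays. Condition (2) is equivalent to $e^{-i\psi}A=e^{i\psi}\bar A$, so it still holds for the $\Delta I=3/2$ amplitudes of $B\to\pi\pi$ and $B\to K\bar K$. For $B_s\to K\pi$ the condition is Eq. (13), which is now violated by $O(\delta)$.

We restore Eq. (13) by adjusting the two unobservable phases of $A_2$ and $\bar A_2$. This is possible because the Jacobian of its left side with respect to these phases is $\pm|A_2\bar A_2|\sin2(\phi_2-\psi)\neq0$. Inverting Eq. (1) with the new CKM factors gives hadronic vectors that are shifted by $O(\delta)$ and obey all isospin constraints.

It remains to produce any such shift with at most two insertions. The flavor-symmetric four-quark operator $O_+$ contributes along $(1,\kappa)$. The antisymmetric one, $O_-$, contributes along $(1,\kappa')$, where

$$\kappa'=\frac32\,\frac{C_9-C_{10}}{C_1-C_2}\simeq-\kappa .$$

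These two directions span $\mathbb C^2$. So do those of the flavor-triplet charm and QCD penguin operators, $(1,1)$ and $(0,1)$.

Table 3 lists invariants in the usual diagram notation. A subscript marks an insertion of $M$ on the spectator line (sp), the created pair (pr), the final-state loop (f), or the outgoing $\bar q$ line ($q$). The last of these vanishes for $\bar b\to\bar d$, and it separates $T$ from $C$ for each of $O_\pm$.

**Table 3.** Invariants used in the proof, in order.

| Amplitudes adjusted | Invariants | Operators |
|---|---|---|
| $\Delta I=3/2$: $B\to\pi\pi$; $B_s\to K\pi$; $B\to K\bar K$ | $T+C$; $(T+C)_{\rm sp}$; $(E+A)_{\rm pr}$ | $O_+$ |
| $\Delta I=1/2$: $B\to\pi\pi$; $B_s\to K\pi$; $B\to K\bar K$ (two) | $P$; $P_{\rm sp}$; $P_{\rm pr}$, $PA_{\rm f}$ | triplets |
| $m$; $k$; $n$ | $P$; $P_{\rm sp}$; $PA_{\rm f}$ | triplets |
| $B\to K\pi$ (three); $B_s\to\pi\pi$; $B_s\to K\bar K$ (two) | $T_q$, $C_q$, $P_q$; $PA_q$; $T_{q,\rm sp}$, $P_{q,\rm sp}$ | $O_\pm$, triplets |
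| $k'$; $m'$; $n'$ | $P_q$; $C_q$; $P_{q,\rm sp}$ | $O_\pm$, triplets |

The third and fifth rows refer to octet–singlet invariants, which are independent of the octet–octet ones. In the fifth row, $C_q$ forms the octet meson from the $u\bar u$ pair.

Each entry between semicolons spans the corresponding amplitudes and vanishes on all those listed before it. The system is thus triangular, and the table covers every independent isospin amplitude of the 22 modes. ∎

### 3.4 A test for new physics

Suppose that new physics changes only the $B^0$ and $B_s$ mixing phases. Equations (11), (14) and Theorem 2 then remain valid, with $2\chi$ the difference of the two phases and $\psi$ measured relative to $B^0$ mixing.

The two values of $\chi$ must therefore agree up to $O(\epsilon^2)$. They must also agree with the value from charmonium modes, within the uncertainty of the latter. A larger discrepancy could not be blamed on first-order SU(3) breaking or on a neglected topology. It would indicate a new decay amplitude or a failure of the expansion itself.

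## 4 Summary

We have shown that charmless $B\to PP$ decays determine the vertex of the unitarity triangle with no first-order SU(3) breaking and no neglected topology. The angle $\psi$ comes from isospin. The angle $\chi$ comes from the $\pi,K$ modes with an error $O(\epsilon^2)$, or from the $\eta'$ modes with an error $O(\lambda^2\epsilon^2)$. Earlier symmetry-based methods for these decays reach $O(\epsilon)$ or $O(\lambda^2\epsilon)$. The power $\epsilon^2$ is optimal for the modes considered.

The improvement is in the theoretical error, and it cannot yet be turned into a measurement. To our knowledge, the first method still lacks time-dependent analyses of $B^0\to K^+K^-$, $B_s\to\pi^+\pi^-$ and $B_s\to K_S\pi^0$. The second lacks them for all its modes except $B^0\to\eta'K_S$, and probably requires a high-luminosity $Z$ factory. With such data, we expect isospin breaking in $\psi$, of order $1^\circ$ [16], to replace SU(3) breaking as the main theoretical limitation.

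## References

[1] C.-W. Chiang and Y.-F. Zhou, hep-ph/0609128.

[2] R. Berthiaume et al., arXiv:2311.18011; M. Bouchard and D. London, arXiv:2608.11298.

[3] M. Burgos Marcos, M. Reboud and K. K. Vos, arXiv:2504.05209; W.-S. Fang, T. Huber, X.-Q. Li, E. Malami and G. Tetlalmatzi-Xolocotzi, arXiv:2604.19612.

[4] M. Gronau and D. London, Phys. Rev. Lett. 65 (1990) 3381.

[5] R. Fleischer, hep-ph/9903456; M. Ciuchini, E. Franco, S. Mishima and L. Silvestrini, arXiv:1205.4948; LHCb Collaboration, arXiv:1408.4368.

[6] R. Fleischer, R. Jaarsma and K. K. Vos, arXiv:2211.08346.

[7] S.-H. Zhou and C.-D. Lü, arXiv:1910.03160.

[8] Y. Grossman, Z. Ligeti, Y. Nir and H. Quinn, hep-ph/0303171; M. Gronau, J. L. Rosner and J. Zupan, hep-ph/0403287.

[9] Z. Ligeti and D. J. Robinson, arXiv:1507.06671.

[10] M. Gronau, arXiv:1308.3448, Eqs. (10), (11) and (24).

[11] Y. Grossman, Z. Ligeti and D. J. Robinson, arXiv:1308.4143.

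[12] M. Gavrilova, Y. Grossman, G. Papiri and S. Schacht, arXiv:2602.22320.

[13] M. Ciuchini, M. Pierini and L. Silvestrini, hep-ph/0602207; M. Gronau, D. Pirjol, A. Soni and J. Zupan, hep-ph/0608243.

[14] M. Neubert and J. L. Rosner, hep-ph/9808493; A. J. Buras and R. Fleischer, hep-ph/9810260; M. Gronau, D. Pirjol and T.-M. Yan, hep-ph/9810482.

[15] M. Gronau, hep-ph/0008292.

[16] M. Gronau and J. Zupan, hep-ph/0502139.
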